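\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Gind}{\mathcal{G}_{ind}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\hG}{\hat{G}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Legendre moduli spaces, generating functions\\ and $G$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy

\paragraph{0.\ Introduction.}
Berger \cite{B} found that few irreducible linear groups can be holonomy groups
of torsion-free affine connections. Bryant \cite{Br} discovered examples absent
from Berger's list and related them to rational contact curves in complex
threefolds. LeBrun \cite{L1} had earlier described conformal structures through
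Legendre quadrics in spaces of null geodesics. Merkulov \cite[Theorem 1]{Me1}
brought both constructions under one theorem. The Legendre deformations of a flag
variety in a complex contact manifold carry an irreducible $G$-structure, whose
torsion and curvature are encoded in the neighbourhoods of the deformed
submanifolds. Conversely, every torsion-free irreducible structure with connected
reductive group arises locally in this way, after a possible enlargement of the
group. These ideas were later used in the classification of irreducible holonomies
\cite{CMS,MS}.

The proof in \cite{Me1} is an outline. It refers to \cite{Me2} for an existence
theorem for Legendre moduli spaces, for an auxiliary bundle which describes
second order deformations, and for the coordinate computations which produce the
curvature class. We give a complete proof which needs none of the three. The
moduli space is cut out of Kodaira's classical one by the finite-dimensional
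implicit function theorem. The statements on torsion and curvature are then read
off from one identity, equation (\ref{key}) below, satisfied by a generating
function of the family.

Several ingredients are borrowed. For rational curves in threefolds, the idea of
finding the Legendre deformations inside Kodaira's moduli space goes back to
\cite{Br}. Generating functions belong to classical Hamilton--Jacobi theory
\cite{AG}, and connections on moduli spaces were obtained from second derivatives
of local defining functions in \cite{MP}. The description of prolongations and
Spencer groups by sheaf cohomology is in \cite{MS}, and the tensor $[R]$ of sect.~1
is Guillemin's \cite{G}. An extension of item (v) below to all orders is stated in
\cite{Me3}, where flatness of a submanifold is defined by the vanishing of
cohomology classes. The inverse construction is Merkulov's symplectic reduction; we
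obtain its rank from a structure equation and construct the leaf space. For the
contents of \cite{Me2} we rely on the accounts in \cite{Me1,Me3}.
Everything is holomorphic unless called smooth.

\paragraph{1.\ $G$-structures.}
Let $V$ be an $m$-dimensional vector space and $G\subset GL(V)$ a closed subgroup
with Lie algebra $\g$. A $G$-structure $\cG$ on an $m$-manifold $M$ is a principal
$G$-subbundle of the bundle of coframes $\eta:T_tM\to V$. It is {\em $k$-flat at a
point}\/ if there are $V$-valued coordinates $t$ centred at that point and a section
of $\cG$ of the form $\eta=dt+O(t^{k+1})$. It is {\em $k$-flat}\/ if this holds at
every point.

Relative to a section $\eta$, a connection in $\cG$ is a $\g$-valued 1-form $\omega$,
with torsion $d\eta+\omega\wedge\eta$. Locally, a torsion-free connection exists if
and only if $\cG$ is 1-flat. Indeed, normal coordinates and a radially parallel
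coframe for such a connection satisfy $\eta=dt+O(t^2)$. Conversely, if $\cG$ is
1-flat, then at each point some section has $d\eta=0$. For any fixed section, $d\eta$
therefore lies pointwise in the image of $\omega\mapsto\omega\wedge\eta$, and a linear
right inverse of this map supplies $\omega$.

The torsion-free connections form an affine space over the fields $A$ with values in
$$
\g^{(1)}=\{A\in V^*\otimes\g \mid A(u)v=A(v)u\}.
$$
Write $\partial$ for skew-symmetrisation in the first two arguments,
$(\partial\Psi)(u,v)=\Psi(u,v)-\Psi(v,u)$. The action of $\g$ on $\g^{(1)}$ gives
$(A(u)\cdot A)(v)=[A(u),A(v)]-A(A(u)v)$, and the last term is symmetric in $u,v$.
So the curvatures of $\nabla$ and $\nabla+A$ differ by
$$
\partial\left(u\mapsto \nabla_uA+\tfrac12A(u)\cdot A\right)\in\partial(V^*\otimes\g^{(1)}).
$$
Thus a 1-flat structure has a well-defined holomorphic tensor field $[R]$, the
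curvature taken modulo $\partial(V^*\otimes\g^{(1)})$.

\paragraph{2.\ Contact structures and the flat model.}
A contact structure on a $(2n+1)$-manifold $Y$ is given by a 1-form $\theta$ with
values in a line bundle $L$ such that $\theta\wedge(d\theta)^n$ has no zeros. On
$\tilde Y=L^*\setminus 0$ it becomes an ordinary 1-form, homogeneous of degree one, and
$d\theta$ is symplectic. An $n$-dimensional submanifold $X$ is {\em Legendre}\/ if
$\theta$ vanishes on $TX$. Put $L_X=L|_X$ and $D=\ker\theta$. Then
$\xi\mapsto\iota_\xi d\theta$ identifies $D|_X/TX$ with $\Omega^1X\otimes L_X$.

Let $X$ be compact and connected and $L_X$ very ample, and put $V=H^0(X,L_X)$. Then
$C=L_X^*\setminus0$ is both a submanifold of $\tilde Y$ and a cone in $V^*\setminus 0$.
Local sections of $L_X$ are functions on $C$ homogeneous of degree one, and their
1-jets are their differentials. So the fibre of $(J^1L_X)^*$ at $[x]$ is
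$T_xC\subset V^*$. A local section of
$$
E_r=L_X\otimes S^r(J^1L_X)^*
$$
is therefore a function $h(x,v)$, homogeneous of degree one in $x\in C$ and a form of
degree $r$ in $v\in V$, such that $d_vh(x,v)\in T_xC$ for all $v$.

Let $\hG$ be the identity component of the group of line bundle automorphisms of $L_X$
covering automorphisms of $X$. It is also the identity component of the stabiliser of
$C$ in $GL(V)$, so its Lie algebra is
$\hg=\{A\mid x\circ A\in T_xC\mbox{ for all }x\in C\}$. Taking $h=\pair{x}{Av}$ and
$h=\frac12\pair{x}{A(v)v}$ respectively, we get
\begin{equation}\label{prol}
H^0(X,E_1)=\hg,\qquad H^0(X,E_2)=\hg^{(1)}.
\end{equation}

The {\em flat model}\/ is the zero section of $J^1L_X$. For it, $\tilde Y$ is $T^*C$,
with the action $\lambda(x,p)=(\lambda x,p)$ and the form
$\theta_0=d\pair{x}{p}-\pair{dx}{p}$. Here $\pair{x}{p}$ makes sense because $x\in T_xC$.
A {\em chart}\/ over an open set $U\subset X$ is a $\C^*$-equivariant open embedding
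$\phi$ of an invariant neighbourhood of $C|_U$ in $\tilde Y$ into $T^*C$, with
$\phi^*\theta_0=\theta$ and $\phi(x)=(x,0)$ on $C|_U$. Charts exist near every point of $X$,
by the Darboux normal form $D=\ker(du-\sum p_adz^a)$, $X=\{u=p=0\}$ \cite{AG}.

Two charts {\em agree to order $k$}\/ if they coincide on the $k$th infinitesimal
neighbourhood of $C$. We call $X$ {\em $k$-flat}\/ if it is covered by charts which agree
pairwise to order $k$. This spells out the condition, stated in \cite{Me1} in the
language of \cite{L2}, that $X$ has the $k$th order Legendre jet of the flat model. An
isomorphism of Legendre jets is understood as an isomorphism of the $k$th
neighbourhoods of $X$, together with the bundles $L$ on them, which is induced locally
by contact transformations. Composing it with an automorphism of $(X,L_X)$ makes it
the identity on $C$.

\paragraph{3.\ Merkulov's theorem.}
A generalised flag variety is a quotient of a complex semisimple group by a parabolic
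subgroup. A family of compact Legendre submanifolds is {\em maximal}\/ if any other
such family through one of its members is locally induced from it by a holomorphic
map of parameter spaces. As usual, moduli spaces are germs and are shrunk freely.

\begin{theorem}\label{main}
Let a generalised flag variety $X$ be a Legendre submanifold of a contact manifold
$(Y,L)$, and suppose that $L_X$ is very ample.
\begin{description}
\item[(i)] $X=X_0$ belongs to a maximal family $\{X_t\subset Y\mid t\in M\}$ of compact
Legendre submanifolds, where $M$ is a manifold of dimension $h^0(X,L_X)$. All pairs
$(X_t,L_{X_t})$ are isomorphic to $(X,L_X)$.

\item[(ii)] Let $\{Y_b\}$ be a holomorphic family of contact manifolds in which $Y_0$ is a
neighbourhood of $X$ in $Y$. Then the family in (i) extends, holomorphically in $b$, to
families with the same properties in all nearby $Y_b$.

\item[(iii)] There are canonical isomorphisms $s_t:T_tM\to H^0(X_t,L_{X_t})$.

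\item[(iv)] $M$ carries a canonical irreducible $\hG$-structure $\Gind$.

\item[(v)] $\Gind$ is 1-flat if and only if every $X_t$ is 1-flat. More precisely, for any
$k\geq1$, $\Gind$ is $k$-flat at $t$ if and only if $X_t$ is $k$-flat.

\item[(vi)] If $\Gind$ is 1-flat, its torsion-free connections are the sections of an affine
bundle with fibre modelled on $H^0(X,L_X\otimes S^2(J^1L_X)^*)$.

\item[(vii)] If $\Gind$ is 1-flat, the value at $t$ of the tensor field $[R]$ is represented,
through an injective linear map, by a class
$\rho_t\in H^1(X_t,L_{X_t}\otimes S^3(J^1L_{X_t})^*)$. The structure is 2-flat at $t$ if and
only if $\rho_t=0$.
\end{description}
Conversely, let $G\subset GL(m,\C)$ be connected, semisimple and irreducible, and let $\cG$
be a 1-flat $G\cdot\C^*$-structure on an $m$-manifold $M$.
\begin{description}
\item[(viii)] Near each point, $M$ is canonically the Legendre moduli space of a flag variety
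$X=G/P$ in a contact manifold, with $L_X$ very ample, and $\cG\subset\Gind$. In particular:

(a) for $Spin(2l+1,\C)$ on $\C^{2^l}$, $l\geq3$, one has $X=SO(2l+2)/U(l+1)$ and
$\hG=Spin(2l+2,\C)\cdot\C^*$ in a half-spin representation, which for $l=3$ is the connected
group $CO(8,\C)$;

(b) for $Sp(2l,\C)$ on $\C^{2l}$, $l\geq2$, one has $X=\C\mathbb{P}^{2l-1}$ and $\hG=GL(2l,\C)$;

(c) for $G_2$ on $\C^7$, one has $X=Q_5$ and $\hG=CO(7,\C)$.

\item[(ix)] $\cG=\Gind$ if and only if no simple factor of $G$ is one of the groups in
(a)--(c) acting with a positive multiple of the highest weight of the representation listed
there. In particular, $\cG=\Gind$ if $G$ has no simple factor of these types.
\end{description}
\end{theorem}

Two points of comparison with \cite{Me1} need mention. Case (a) is printed there with a
representation of dimension $2l+2$. An irreducible one exists only for $l=3$, and the form
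above is that of \cite{Me3}. Also, the hypothesis of \cite[Theorem 1(ix)]{Me1} has to be
read as excluding the {\em types}\/ of simple factors in (a)--(c). Excluding only the three
representations would not suffice: by (ix), the flat structure for $Sp(4,\C)$ acting on
$S^2\C^4$ has $\cG\neq\Gind$.

Besides the Darboux normal form, the proof quotes four classical results.
\begin{description}
\item[(A)] (Borel--Weil, Bott \cite{Bo}.) On a flag variety $X$, let $F_\kappa$ be the
irreducible homogeneous bundle attached to a weight $\kappa$ which is dominant for the Levi
factor. Signs are chosen so that $H^0(F_\kappa)$ is non-zero exactly for dominant $\kappa$, and
it is then irreducible. If $\pair{\kappa}{\beta^\vee}\geq-1$ for all simple roots $\beta$, then
$H^i(F_\kappa)=0$ for $i>0$. An ample line bundle is an $F_\lambda$ with
$\pair{\lambda}{\beta^\vee}\geq1$ for the simple roots outside the Levi factor. Also
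$H^1(X,TX)=0$.

\item[(B)] (Kodaira \cite{K}.) A compact submanifold $X$ of a complex manifold, whose normal
bundle $N$ has $H^1(X,N)=0$, is the member $X_0$ of a family of compact submanifolds over a
ball $K$. This family is maximal among all families of compact submanifolds, and the natural
map $T_0K\to H^0(X,N)$ is an isomorphism.

\item[(C)] (Kodaira--Spencer \cite{KS}.) If $X$ is compact and $H^1(X,TX)=0$, every
holomorphic family of compact manifolds is trivial near a fibre isomorphic to $X$.

\item[(D)] (Onishchik; see \cite[\S3.3]{A}.) Let $G$ be simple and $X=G/P$ not a point. Then
$H^0(X,TX)=\g$, except for the three highest weight varieties in (a)--(c). For these it is
$\mathfrak{so}(2l+2)$, $\mathfrak{sl}(2l)$ and $\mathfrak{so}(7)$ respectively.
\end{description}

\paragraph{4.\ The moduli space.}
By (A), $H^1(X,\cO_X)=H^1(X,L_X)=0$. One more vanishing statement makes (B) applicable.

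\begin{lemma}\label{van}
$H^1(X,\Omega^1X\otimes L_X)=0$.
\end{lemma}
{\em Proof}. By the K\"unneth formula we may assume that the group is simple. Let
$L_X=F_\lambda$. The composition factors of $\Omega^1X\otimes L_X$ have the form
$F_{\lambda-\alpha}$ with $\alpha$ a root. For a simple root $\beta$ outside the Levi factor,
$\pair{\lambda-\alpha}{\beta^\vee}\geq1-2=-1$, unless the group is $G_2$ and $\beta$ is short.
So (A) applies except on two varieties. One is $Q_5$, for which we use $Spin(7,\C)$ instead.

The other is the full flag variety of $G_2$. Let $\beta$ and $\gamma$ be the short and long
simple roots, and $\pi:X\to X'$ the $\C\mathbb{P}^1$-bundle attached to $\beta$. Then
$\Omega^1X\otimes L_X$ is an extension of $F_{\lambda-\beta}$, to which (A) applies, by
$\pi^*\Omega^1X'\otimes L_X$. The latter has the cohomology of $\Omega^1X'\otimes\pi_*L_X$. The
composition factors of this bundle on $X'$ have the form $F_{\lambda-j\beta-\alpha}$ with $j\geq0$,
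and $\pair{\lambda-j\beta-\alpha}{\gamma^\vee}\geq1+j-2\geq-1$. So (A) applies again. $\Box$

\medskip
\noindent{\em Proof of (i)--(iii)}. Let $\mathcal{Y}\to B$ be the family in (ii). Thus $B$ is a
ball, the projection is a submersion, and $\theta$ is an $L$-valued relative 1-form which is
contact on each fibre. For (i) and (iii) take $B$ to be a point. The normal bundle of $X$ in
$\mathcal{Y}$ is filtered with successive quotients
$$
D|_X/TX\simeq\Omega^1X\otimes L_X,\qquad L_X,\qquad \cO_X\otimes T_0B ,
$$
all with $H^1=0$. So (B) gives a family over a ball $K$, and $T_0K$ has a filtration
$W_1\subset W_2\subset T_0K$ with
$$
W_1=H^0(X,\Omega^1X\otimes L_X),\qquad W_2/W_1=V,\qquad T_0K/W_2=T_0B .
$$
By (C), the family is given by a map $\mu:X\times K\to\mathcal{Y}$ which is the inclusion at
$t=0$. Since $H^1(X\times K,\cO)=0$ and $K$ is contractible, we may identify $\mu^*L$ with the
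pull-back of $L_X$, by an isomorphism which is the identity at $t=0$.

Being compact and connected, $X_t$ lies in one fibre $Y_{b(t)}$. It is Legendre exactly when
$$
\sigma(t)=\mu(\cdot,t)^*\theta\in H^0(X,\Omega^1X\otimes L_X)
$$
vanishes. If $v\in W_1$, the field $\xi=\partial_v\mu$ along $X$ lies in $D$, so Cartan's formula
gives $d\sigma(v)=\iota_\xi d\theta|_X$. In other words, $d\sigma$ is the identity on $W_1$. Also,
$db$ is surjective with kernel $W_2$. Hence $(\sigma,b)$ is a submersion at $0$, and the kernel of
its differential is a complement to $W_1$ in $W_2$.

The sets $M_b=\{\sigma(t)=0,\ b(t)=b\}$ are therefore manifolds of dimension $\dim V$ which depend
holomorphically on $b$. The canonical map
$$
s_t:T_tM_b\to H^0(X_t,L_{X_t})\simeq V,\qquad v\mapsto\theta(\partial_v\mu),
$$
is an isomorphism at $t=0$, hence nearby. The classifying map to $K$ of a Legendre family in $Y_b$
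takes values in $M_b$, which proves maximality. Put $M=M_0$. $\Box$

\medskip
\noindent{\em Proof of (iv) and (vi)}. We take $M$ to be a ball. The maps $s_t$ form a $V$-valued
coframe $\eta$ on $M$. The lift $\mu:C\times M\to\tilde Y$ satisfies
\begin{equation}\label{eta}
\mu^*\theta=\pair{y}{\eta},\qquad (y,t)\in C\times M .
\end{equation}
The cone $C_t=C\circ\eta_t\subset\Omega^1_tM$ is the image of $L^*_{X_t}\setminus0$ under the
transpose of $s_t$, so it involves no choices. Consider the bundle of all coframes which carry $C$ to
$C_t$, and let $\Gind$ be its connected component through $s_0$. This is the $\hG$-structure
$\hG\cdot\eta$, and it is irreducible by (A). Item (vi) follows from sect.~1 and (\ref{prol}). $\Box$

\paragraph{5.\ Generating functions.}
Each $X_t$ satisfies the hypotheses of the theorem and has $M$ as its moduli space. So it is enough
to prove (v) and (vii) at $0\in M$. We use $V$-valued coordinates $t$ centred at $0$, with $dt=s_0$
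there.

Let $\phi$ be a chart, and write $\phi\circ\mu(y,t)=(x,p)$. At $t=0$ we have $x=y$ and $p=0$, so
$(x,t)$ may be used in place of $(y,t)$ as variables. Define the {\em generating function}\/ of $\phi$ by
$f(x,t)=\pair{x}{p}$. It is homogeneous of degree one in $x$. The pull-back of $\theta_0$ is
$df-\pair{dx}{p}$, and comparison with (\ref{eta}) gives
\begin{equation}\label{key}
p=d_xf(x,t),\qquad d_tf(x,t)=\pair{y}{\eta}\in C_t .
\end{equation}
In particular $f=\pair{x}{t}+O(t^2)$. All Taylor coefficients of $f$ in $t$ are local sections of
$L_X$.

\begin{lemma}\label{gen}
(a) Two charts agree to order $k$ if and only if their generating functions satisfy
$f-f'=O(t^{k+2})$.

(b) If $f$ is the generating function of a chart over $U$, and $h$ is a section of $E_r$ over $U$ with
$r\geq2$, then some chart over $U$ has generating function $f+h(x,t)+O(t^{r+1})$.
\end{lemma}
{\em Proof}. (a) Since $p=t|_{T_xC}+O(t^2)$, the map $\mu$ is a submersion along $C\times\{0\}$. It
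therefore has local sections which send $C$ into $C\times\{0\}$. So the charts agree to order $k$ if
and only if $(x,p)$ and $(x',p')$, as functions of $(y,t)$, coincide modulo $O(t^{k+1})$. By
(\ref{key}),
$$
d_tf(x,t)=d_tf'(x',t).
$$
If $x-x'=O(t^{k+1})$, this gives $d_t(f-f')=O(t^{k+1})$, that is, $f-f'=O(t^{k+2})$. Conversely, let
$f-f'=O(t^{k+2})$. The map $x\mapsto d_tf'(x,t)$ is the inclusion of $C$ at $t=0$, so the same equation
gives $x-x'=O(t^{k+1})$. Then $p-p'=d_xf(x,t)-d_xf'(x',t)=O(t^{k+1})$ as well.

(b) Regard $h$ as a function on $T^*C$. It is homogeneous of degree one and vanishes to order $r\geq2$ on
the zero section. Its Hamiltonian field $\xi$, defined by $\iota_\xi d\theta_0=-dh$, is $\C^*$-invariant,
satisfies $\theta_0(\xi)=h$, preserves $\theta_0$ and vanishes on the zero section. Composing $\phi$ with the
flow of $\xi$ gives charts with generating functions $f_s$, $0\leq s\leq1$. Evaluating $\theta_0$ on the
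velocity of the moving graph $p=d_xf_s$ gives the Hamilton--Jacobi equation
$$
\partial_sf_s=h(x,d_xf_s)=h(x,t)+O(t^{r+1}).
$$
Integrate from $0$ to $1$. $\Box$

\medskip
\noindent{\em Proof of (v)}. We use the following obvious fact: if $x+w(t)+O(t^{r+1})$ lies in $C$, with
$w$ homogeneous of degree $r\geq1$, then $w(t)\in T_xC$.

Suppose that $\Gind$ is $k$-flat at $0$, with section $dt+O(t^{k+1})$. After multiplying by a constant element of
$\hG$, we may assume $dt=s_0$ at $0$. Let a generating function be $f=\pair{x}{t}+h+O(t^{r+1})$, where $h$ is
homogeneous of degree $r$ in $t$ and $2\leq r\leq k+1$. Since $C_t$ agrees with $C$ modulo $O(t^{k+1})$,
equation (\ref{key}) gives $x+d_th+O(t^r)\in C$. Hence $d_th\in T_xC$, so $h$ is a section of $E_r$, and
Lemma~\ref{gen}(b) removes it. Doing this for $r=2,\ldots,k+1$, we cover $X$ by charts with
$f_i=\pair{x}{t}+O(t^{k+2})$. By Lemma~\ref{gen}(a), $X$ is $k$-flat.

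Conversely, let $X$ be covered by charts which agree to order $k$. By Lemma~\ref{gen}(a), the Taylor
coefficients of the $f_i$ up to degree $k+1$ glue to global sections of $L_X$, that is, to elements of $V$. So
$f_i=\pair{x}{\tau(t)}+O(t^{k+2})$ for a $V$-valued polynomial $\tau=t+O(t^2)$. Take $\tau$ as the new
coordinate and call it $t$.

Choose a linear complement $\mathfrak{m}$ to $\hg$ in $\mathfrak{gl}(V)$. Near $0$, $\Gind$ has a section
$e^{a(t)}dt$ with $a(t)\in\mathfrak{m}$ and $a(0)=0$. By (\ref{key}),
$$
(x+O(t^{k+1}))\circ e^{-a(t)}\in C\qquad\mbox{for all }x\in C.
$$
If $a$ had a non-zero lowest order term $a_r$ of degree $r\leq k$, we would get $x\circ a_r(t)\in T_xC$ for all
$x$. This would mean $a_r(t)\in\hg\cap\mathfrak{m}=0$. Hence $a=O(t^{k+1})$, and $\Gind$ is $k$-flat at $0$.
$\Box$

\medskip
This also recovers the obstruction to 1-flatness mentioned in \cite{Me1}. For arbitrary charts, $d_tf_i$ and
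$d_tf_j$ lie in the same cone $C_t$, so the quadratic part of $f_i-f_j$ is a section of $E_2$. By
Lemma~\ref{gen}, the class of this cocycle in $H^1(X,E_2)$ vanishes exactly when $X$ is 1-flat.

\paragraph{6.\ Curvature.}
We prove (vii). Identify sections of $E_r$ with symmetric $r$-linear forms on $V$ by differentiating $r$ times.
The kernel of $\partial:V^*\otimes E_2\to\Lambda^2V^*\otimes E_1$ consists of the totally symmetric forms, so it
is $E_3$. Let $\mathcal{Z}$ be the image sheaf. By (\ref{prol}), $H^0(\mathcal{Z})\subset\Lambda^2V^*\otimes\hg$,
and there is an exact sequence
\begin{equation}\label{seq}
V^*\otimes\hg^{(1)}\stackrel{\partial}{\longrightarrow}H^0(X,\mathcal{Z})
\stackrel{\delta}{\longrightarrow}H^1(X,E_3).
\end{equation}

Let $\nabla$ be a torsion-free connection in $\Gind$, with form $\omega$ and curvature $R$. For fixed $x$, regard
a generating function as a function on $M$. By (\ref{key}), $df=\pair{y(t)}{\eta}$ with $y(t)\in C$, so its Hessian is
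$$
\nabla^2f(u,v)=\pair{dy(u)-y\circ\omega(u)}{\eta(v)} .
$$
Here $dy(u)-y\circ\omega(u)\in T_yC$. As the Hessian is symmetric, it is a section of the subbundle $S^2T_{y(t)}C$
of $S^2V^*$. In particular its value at $0$ is a local section of $E_2$. By Lemma~\ref{gen}(b), we can therefore
cover $X$ by charts with
\begin{equation}\label{norm}
\nabla^2f_i(0)=0 .
\end{equation}
If a section of a subbundle vanishes at a point, its derivative there takes values in that subbundle. Hence
$\Psi_i=\nabla^3f_i(0)$ is a local section of $V^*\otimes E_2$. The Ricci identity reads
$$
(\partial\Psi_i)(u,v,w)=-\pair{x}{R_0(u,v)w}.
$$
Thus $R_0\in H^0(X,\mathcal{Z})$, and we define $\rho_0=\delta(R_0)$. By (\ref{seq}), $\rho_0$ and $[R_0]$ determine each
other. In particular $\rho_0$ does not depend on $\nabla$.

Up to sign, $\rho_0$ is the class of the cocycle $\Psi_i-\Psi_j$. By (\ref{norm}) we have $f_i-f_j=O(t^3)$, so this
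cocycle is just the cubic term of $f_i-f_j$. If $\rho_0=0$, then on a finer cover this cubic term is $h_i-h_j$, with
$h_i$ a section of $E_3$. Subtracting $h_i$ from $f_i$ by Lemma~\ref{gen}(b), we get $f_i-f_j=O(t^4)$. So $X$ is 2-flat.

Conversely, let $X$ be 2-flat, and take charts with $f_i-f_j=O(t^4)$. The Hessians $\nabla^2f_i(0)$ then glue to an
element $A\in H^0(X,E_2)=\hg^{(1)}$. Extend $A$ as a constant relative to $\eta$, and replace $\nabla$ by $\nabla+A$. Now
(\ref{norm}) holds and $\Psi_i=\Psi_j$, so $\rho_0=0$. By (v) with $k=2$, this proves (vii). $\Box$

\paragraph{7.\ The inverse construction.}
We prove (viii) and (ix). Put $V=\C^m$, and let $C\subset V^*$ be the $G\cdot\C^*$-orbit of a highest weight vector. Let
$X=C/\C^*=G/P$, of dimension $n$, and $L_X=\cO(1)|_X$. Then $L_X$ is very ample, $H^0(X,L_X)=V$ by (A), and
$G\cdot\C^*\subset\hG$.

Near a point $0\in M$, take a section $\eta$ of $\cG$ and a torsion-free connection form $\omega$. On $C\times M$ consider
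$\Theta=\pair{x}{\eta}$. This is the canonical 1-form of the cotangent bundle, restricted to the cone bundle of $\cG$, so it
involves no choices. Since $d\eta=-\omega\wedge\eta$,
$$
d\Theta=\langle\zeta\wedge\eta\rangle,\qquad\mbox{where }\zeta=dx-x\circ\omega .
$$
The pair $(\zeta,\eta)$ identifies the tangent space of $C\times M$ with $T_xC\oplus V$. Hence $d\Theta$ has constant rank
$2n+2$, and its kernel is
$$
\mathcal{D}=\{\zeta=0,\ \eta\in(T_xC)^\perp\}.
$$
This distribution has rank $m-n-1$. It is integrable because $d\Theta$ is closed, it is $\C^*$-invariant, and it meets $TC$ only
in zero. Since $x\in T_xC$, the form $\Theta$ vanishes on $\mathcal{D}$, and so is invariant along $\mathcal{D}$. Moreover
$\Theta\wedge(d\Theta)^n\neq0$, because up to a constant this is the contraction of $(d\Theta)^{n+1}$ with the Euler field, which
is not in $\mathcal{D}$.

Dividing by $\C^*$, we obtain a foliation of $X\times M$, again denoted by $\mathcal{D}$, with $\mathcal{D}\cap TX=0$. Its local leaf
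spaces have dimension $2n+1$, and $\ker\Theta$ descends to contact structures on them.

To assemble these into one manifold, choose a smooth complement to $TX\oplus\mathcal{D}$ along $X\times\{0\}$. Exponentiate it to a
smooth submanifold $Y\supset X\times\{0\}$ which is transverse to the leaves and of complementary dimension. Then exponentiate
$\mathcal{D}|_Y$ inside the leaves, using any smooth metric. By the inverse function theorem and the compactness of $X$, this gives a
smooth retraction $\mu$ of a neighbourhood of $X\times\{0\}$ onto $Y$, whose fibres are pieces of leaves. After shrinking $M$, the
neighbourhood contains $X\times M$. Locally $Y$ is a leaf space, so it inherits a complex structure and a contact structure. For these,
$\mu$ is holomorphic, $\mu^*L=L_X$ and $\mu^*\theta=\Theta$.

For $t$ near $0$, $\mu$ embeds $X\times\{t\}$ as a Legendre submanifold $X_t\subset Y$. The map $s_t$ of this family is the isomorphism
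$\eta_t$. By (i) and (iii), $t\mapsto X_t$ is therefore a local isomorphism from $M$ to the Legendre moduli space, and $\eta$ is a section of
$\Gind$. Hence $\cG\subset\Gind$.

It remains to compare the groups. The sequence $0\to\cO_X\to E_1\to TX\to0$ and the vanishing of $H^1(X,\cO_X)$ give
$\hg/\C=H^0(X,TX)$. So $G\cdot\C^*=\hG$ if and only if $\g=H^0(X,TX)$. The variety $X$ is the product of the highest weight varieties of
the simple factors of $G$, and $H^0(X,TX)$ is the corresponding direct sum. A factor is one of the exceptions in (D) exactly when its highest
weight is a positive multiple of one of those in (a)--(c). This proves (ix), and (D) also gives the groups $\hG$ listed in (viii). The proof
of Theorem~\ref{main} is complete. $\Box$

\paragraph{8.\ On holonomy groups.}
Let $\nabla$ be a torsion-free connection on a manifold of dimension $m>1$ whose restricted holonomy group is reductive and irreducible. By
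Schur's lemma, this group lies in $G\cdot\C^*$, where $G$ is its semisimple part. By (viii), $\nabla$ is locally a connection in the structure
$\Gind$ of a Legendre moduli space. Sect.~6 shows how it is encoded there. At each $t$, the submanifold $X_t$ is covered by charts which agree
to first order, and $\nabla$ is determined at $t$ by the condition that their generating functions have zero Hessian. The class $\rho_t$ of its
curvature measures the failure of these functions to agree in degree three. This is the counterpart, in terms of generating functions, of
\cite[Theorem 2]{Me1}.

\end{document}
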